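\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\title{Maximising Network Reliability with Complete Bipartite Graphs and Tur\'an Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge2$. We prove that, for all sufficiently large $n$, the Tur\'an graph $T_k(n)$ is uniformly most reliable: if edges survive independently with any probability $p\in(0,1)$, then it is more likely to remain connected than every other simple graph of the same order and size. In particular, $K_{r,r}$ is uniformly most reliable for all large $r$. This solves Boesch's problem at the Tur\'an numbers for large $n$.
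\end{abstract}

\section{Introduction}

For a graph $G$, let $R(G,p)$ be the probability that $G$ remains connected when each edge is retained independently with probability $p$. This is the \emph{all-terminal reliability} of $G$. All graphs in this paper are simple unless they are described as weighted. A graph $G$ is \emph{uniformly most reliable} if $R(G,p)\ge R(G',p)$ for every $p$ and every graph $G'$ with the same numbers of vertices and edges. The problem of finding these graphs was posed by Boesch \cite{Boesch} in 1986; see \cite{Romero} for a survey.

Uniformly most reliable graphs need not exist \cite{Kelmans,MCPP}, and the known infinite families are either very sparse or nearly complete. They include graphs with $n$ vertices and at most $n+3$ edges (see \cite{BLS,LS}), complements of matchings \cite{Kelmans}, and some further graphs with $\binom n2-O(n)$ edges \cite{AGM}.

Between these extremes the natural candidates are the \emph{Tur\'an graphs}. We write $T_k(n)$ for the complete $k$-partite graph on $n$ vertices whose class sizes differ by at most one, and $t_k(n)$ for its number of edges. Cheng \cite{Cheng} proved that regular Tur\'an graphs maximise the number of spanning trees, which governs reliability as $p\to0$. Petingi and Rodriguez \cite{PR} extended this to all Tur\'an graphs. For these parameters, Boesch's problem therefore takes the following form.

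\begin{qu}\label{question}
Is $K_{r,r}$ uniformly most reliable? More generally, is $T_k(n)$ uniformly most reliable?
\end{qu}

Canale, Rela, Robledo and Romero \cite{CRRR} give proofs for $K_{3,3}$ and $K_{4,4}$ by counting cuts. We know of no earlier proof for any $K_{r,r}$ with $r\ge5$. Our main result answers Question~\ref{question} for every fixed $k$ and all sufficiently large $n$.

\begin{thm}\label{main}
For every $k\ge2$ there is $n_0$ with the following property. If $G\not\cong T_k(n)$ has $n\ge n_0$ vertices and $t_k(n)$ edges, then
$$R(G,p)<R(T_k(n),p)\qquad\text{for every }p\in(0,1).$$
\end{thm}

The point is that $n_0$ does not depend on $p$. The hardest range is $p=O(1/n)$. Here the reliability is exponentially small, while moving a few edges can change it by a factor of only $1+O(n^{-2})$. Our estimates in this range also show that the reliability of a dense regular expander is asymptotically determined by its spectrum.

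\begin{thm}\label{spectral}
Fix $\gamma,C>0$. Let $G$ and $G'$ be $d$-regular graphs on $n$ vertices in which at least $\gamma|S|(n-|S|)$ edges leave each vertex set $S$. Let $\lambda_1\ge\dots\ge\lambda_n$ and $\lambda'_1\ge\dots\ge\lambda'_n$ be their adjacency eigenvalues. Then, uniformly for $0<c\le C$, with $p=1-e^{-c/d}$ and $\rho=c/(e^c-1)$,
$$\frac{R(G,p)}{R(G',p)}=(1+o(1))\prod_{i=2}^n\frac{d-\rho\lambda_i}{d-\rho\lambda'_i}.$$
\end{thm}

For the complete graph, sharp asymptotics at $p=\Theta(1/n)$ are due to Stepanov \cite{Stepanov}. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} estimate the connection probability of sparse inhomogeneous random graphs. For recent work on optimal graphs when $p$ is close to $1$, see \cite{BCHB}.

Section~\ref{secweighted} states three lemmas about weighted graphs, whose proofs are postponed to Section~\ref{sectech}. Section~\ref{seccompare} develops tools for comparing a graph with $T_k(n)$ and proves Theorem~\ref{spectral}. Theorem~\ref{main} is proved in Section~\ref{secmain}, and Section~\ref{secend} contains open questions.

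\subsection{Outline of Proof}

Suppose that $G$ is at least as reliable as $T=T_k(n)$. An upper bound for $R(G,p)$ as a product over the vertices, which is sharp for $T$ up to a polynomial factor, shows that most degrees of $G$ are close to the average. We then show that every edit needed to turn $G$ into $T$ costs some reliability. A product bound followed by a stability argument was used in this way by Morrison, Roberts and Scott \cite{MRS} to maximise the number of cycles.

When $pn$ is bounded, we join $T$ to $G$ by a segment of weighted graphs, after averaging a few neighbourhoods if necessary. We find the derivative of the logarithm of the reliability in each edge weight, up to a common constant and an error $o(n^{-2})$ (Lemma~\ref{gradient}). Integration gives a determinant, with an error that is small \emph{per edit}. The determinant is controlled by the number of induced three-vertex paths in the complement of $G$. Together with the degrees, this number controls the edit distance (Lemma~\ref{stable}).

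When $pn\to\infty$, we use a cluster expansion with nonnegative terms. The gain comes from clusters of size at most three. By positivity, larger clusters need to be estimated only in $T$.

\section{Reliability of Weighted Graphs}\label{secweighted}

A \emph{weighted graph} on $V=[n]$ is a symmetric matrix $A$ with entries in $[0,1]$ and zero diagonal. We identify graphs with their adjacency matrices. Write $p=1-e^{-w}$, retain each pair $uv$ independently with probability $1-e^{-wA_{uv}}$, and let $R(A)$ be the probability that the result is connected. For graphs this is $R(G,p)$.

Put $d(u,S)=\sum_{v\in S}A_{uv}$, $d_u=d(u,V)$ and $\partial S=\sum_{u\in S}d(u,S^c)$, and let $d$ be the average degree. We write $\|A-A'\|_1=\sum_{u<v}|A_{uv}-A'_{uv}|$. Define
\begin{gather*}
c=wd,\qquad z=e^c-1,\qquad \rho=c/z,\qquad c_u=wd_u,\qquad z_u=e^{c_u}-1,\\
\phi(t)=\log(1-e^{-wt}),\qquad \Phi(A)=\sum_u\phi(d_u),\qquad B=\frac Ad-\frac Jn,
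\end{gather*}
where $J$ is the all-ones matrix. Note that $\tr B=-1$.

We call $A$ \emph{$\gamma$-good}, or just \emph{good}, if $|d_u-d|\le n^{3/4}$ for every $u$ and $\partial S\ge\gamma|S||S^c|$ for every $S$. In statements about good weighted graphs, $\gamma>0$ is fixed and $c$ is bounded above by a constant; it may tend to zero arbitrarily fast. Asymptotic notation is uniform once $\gamma$, this bound and $k$ are fixed. In particular $d=\Theta(n)$, $z=\Theta(c)$ and $\rho=\Theta(1)$.

If $A$ is good then, by Cheeger's inequality, the transition matrix $M=(A_{uv}/d_u)$ has second eigenvalue at most $1-\Omega(1)$. All degrees are $(1+o(1))d$, so the spectrum of $B$ lies in $[-1-o(1),1-\Omega(1)]$. Thus $(I-\rho B)^{-1}$ has bounded operator norm. Put $N=\rho B(I-\rho B)^{-1}$. The rows $B_u$ of $B$ have Euclidean norm $O(n^{-1/2})$, so
\begin{equation}\label{N}
N_{uv}=\rho B_{uv}+\rho^2B_u(I-\rho B)^{-1}B_v^{\mathsf T}=O(1/n).
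\end{equation}

The first lemma is the product bound. Its proof uses McDiarmid's comparison of directed and undirected percolation \cite{McD}; compare \cite{BCS} for the complete graph.

\begin{lem}\label{product}
For every weighted graph $A$, vertex $r$ and $w>0$,
$$R(A)\le\prod_{u\ne r}(1-e^{-wd_u}).$$
If $A$ is good, then $R(A)$ is at least $\Omega(1/n)$ times this product.
\end{lem}

The second is a fractional form of an inequality of Kelmans \cite{Kelmans}. To \emph{average $u$ and $v$ with parameter $t\in[0,1]$} is to replace $A$ by $(1-t)A+tA'$, where $A'$ is obtained by exchanging the labels $u$ and $v$. This preserves $d_u+d_v$ and all other degrees.

\begin{lem}\label{average}
Averaging two vertices does not decrease $R(A)$.
\end{lem}

The third is our main estimate.

\begin{lem}\label{gradient}
If $A$ is good, then there is a number $\zeta=\zeta(A,w)$ such that, for all $u\ne v$,
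$$\frac{\partial\log R}{\partial A_{uv}}=\phi'(d_u)+\phi'(d_v)+\frac\rho d\Bigl(e^c(N_{uu}+N_{vv})-2N_{uv}\Bigr)+\zeta+o(n^{-2}).$$
Here $A_{uv}=A_{vu}$ is treated as one variable.
\end{lem}

\section{Comparing a Graph with the Tur\'an Graph}\label{seccompare}

Fix $k\ge2$ and let $T$ be a copy of $T_k(n)$ on $V$. Its degrees lie in $\{d_0,d_0+1\}$, where $d_0=n-\lceil n/k\rceil$. It is good, since its second smallest Laplacian eigenvalue is $d_0$.

Let $B^0$ be the matrix $B$ of $T$, and put $\lambda=-1/(k-1)$. Let $\Pi$ be the orthogonal projection onto the vectors that have sum zero and are constant on each class of $T$. Its entries are $(k-1)/n+O(n^{-2})$ within classes and $-1/n$ between classes. Hence
\begin{equation}\label{B0}
B^0_{uv}=\lambda\Pi_{uv}+O(n^{-2})\qquad\text{for all }u,v.
\end{equation}

\begin{lem}\label{compare}
Let $A$ be good, with the same average degree as $T$. Put $s=\|A-T\|_1$ and $\Delta_u=d_u(A)-d_u(T)$. Then
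$$\log\frac{R(A)}{R(T)}=\Phi(A)-\Phi(T)+\log\frac{\det(I-\rho B)}{\det(I-\rho B^0)}+o\left(\frac{s+\sum_u\Delta_u^2}{n^2}\right).$$
\end{lem}

\begin{proof}
Each $(1-t)T+tA$ with $t\in[0,1]$ is good; call its matrices $B^t$ and $N^t$. Integrate Lemma~\ref{gradient} along this segment. The terms $\phi'$ give $\Phi(A)-\Phi(T)$, the term $\zeta$ cancels, and the error is $o(s/n^2)$. As $\tr(B-B^0)=0$, the terms $N_{uv}$ contribute the integral of
$$-\rho\tr\bigl(N^t(B-B^0)\bigr)=\frac{\mathrm d}{\mathrm dt}\log\det(I-\rho B^t).$$

It remains to bound $n^{-1}\sum_uN^t_{uu}\Delta_u$. The matrix $B^t-B^0$ has Frobenius norm $O(\sqrt s/n)$. By \eqref{N},
$$|N^t_{uu}-N^0_{uu}|=O\bigl(n^{-1/2}\|B^t_u-B^0_u\|_2+\sqrt s/n^2\bigr),$$
so $\sum_u(N^t_{uu}-N^0_{uu})^2=O(s/n^3)$. By \eqref{N} and \eqref{B0}, $N^0_{uu}$ is independent of $u$ up to $O(n^{-2})$. Since $\sum_u\Delta_u=0$ and $\sum_u|\Delta_u|\le2s$, the Cauchy--Schwarz inequality gives
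$$\frac1n\sum_uN^t_{uu}\Delta_u=O\Bigl(n^{-5/2}\bigl(s\textstyle\sum_u\Delta_u^2\bigr)^{1/2}+s/n^3\Bigr),$$
which is absorbed in the error term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectral}]
Integrate in the same way from $G'$ to $G$. The degrees are constant along the segment, so the terms $\phi'$ and $N_{uu}$ cancel. What remains is the logarithm of the ratio of determinants, with error $o(1)$.
\end{proof}

For a graph $G$ on $V$, let $b(G)$ be the number of induced three-vertex paths in its complement. Put $D(G)=\sum_u\dist(d_u,\{d_0,d_0+1\})$. Let $s(G)$ be the least number of edits, meaning additions or deletions of edges, that turn $G$ into a copy of $T_k(n)$.

\begin{lem}\label{stable}
We have $s(G)=O\bigl(D(G)+b(G)/n\bigr)$.
\end{lem}

\begin{proof}
Put $\Gamma=D+b/n$. One edit changes this quantity by at most $3$, so it remains $O(\Gamma)$ after $O(\Gamma)$ edits. We may assume that $\Gamma\le\varepsilon n^2$ for a small constant $\varepsilon=\varepsilon(k)$.

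Work in the complement $F$, writing $F[x]$ for the closed neighbourhood of $x$. Put $a=\lceil n/k\rceil-1$ and $\beta(x)=\sum_{u\in F[x]}|F[u]\mathbin\triangle F[x]|$. Then $\sum_x\beta(x)=4b$, and $F[x]$ can be made into a complete component with at most $\beta(x)$ edits. Any set of at least $n/(2k)$ vertices contains a vertex $x$ with
$$\beta(x)+n\dist(|F[x]|,\{a,a+1\})=O(\Gamma).$$
We can therefore split off $k$ complete components in turn, each with size within $O(\Gamma/n)$ of $\{a,a+1\}$, using $O(\Gamma)$ edits.

At most $n/(3k)$ vertices remain. Each of them contributes $\Omega(n)$ to $D$, so there are only $O(\Gamma/n)$ of them. Add them to the first component. Then move vertices from a largest to a smallest component until all sizes lie in $\{a,a+1\}$. In total we move $O(\Gamma/n)$ vertices, at a cost of at most $n$ edits each.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

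In this section $n\to\infty$ along a sequence, $p=p(n)\in(0,1)$, and $G=G(n)\not\cong T_k(n)$ has $n$ vertices and $t_k(n)$ edges. Write $s,b,D$ for $s(G),b(G),D(G)$, and label $T$ so that $\|G-T\|_1=s\ge1$. The theorem reduces to two lemmas.

\begin{lem}\label{bounded}
If $c$ is bounded, then $R(G)<R(T)$ for all sufficiently large $n$.
\end{lem}

\begin{lem}\label{unbounded}
If $c\to\infty$, then $R(G)<R(T)$ for all sufficiently large $n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem fails for some $k$, there is a sequence of counterexamples $(G,p)$ with $n\to\infty$. On a subsequence, $c$ is bounded or tends to infinity. This contradicts Lemma~\ref{bounded} or Lemma~\ref{unbounded}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bounded}]
Suppose that $R(G)\ge R(T)$ along a subsequence. All weighted graphs in this proof have the same average degree $d$ as $T$.

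\medskip\noindent\emph{The degree term.}
Put $\Sigma(A)=\sum_u(d_u-d)^2$ and $W(A)=\Sigma(A)-\Sigma(T)$, and note that $\Sigma(T)\le n$. The function $\phi''(t)=-w^2/(4\sinh^2(wt/2))$ is at most $-\Omega(n^{-2})$ on $(0,n]$, and is $O(n^{-2})$ on $[d_0,d_0+1]$. Therefore
\begin{equation}\label{deg1}
\Phi(A)-\Phi(T)\le-\Omega(\Sigma(A)/n^2)+O(1/n).
\end{equation}
The degrees of $G$ are integers, so comparison of $\phi$ with its secant through $d_0$ and $d_0+1$ gives
\begin{equation}\label{deg2}
\Phi(G)-\Phi(T)\le-\Omega(W(G)/n^2),\qquad W(G)=\sum_u(d_u-d_0)(d_u-d_0-1)\ge2D.
\end{equation}
Apply Lemma~\ref{product} with a root of maximum degree in $G$ and a root of minimum degree in $T$. This gives $\Phi(G)\ge\Phi(T)-O(\log n)$, so $\Sigma(G)=O(n^2\log n)$.

\medskip\noindent\emph{The determinant.}
Let $Q$ be the cubic polynomial that agrees with $f(x)=\log(1-\rho x)$ in value and derivative at $0$ and $\lambda$. Since $f''''<0$, the remainder formula for Hermite interpolation gives $f\le Q$ on $(-\infty,1/\rho)$. The coefficients of $Q$ are bounded. Its leading coefficient $-\kappa$ equals $f'''(x)/6$ for some $x\in[\lambda,0]$, so $\kappa\ge\rho^3/24=\Omega(1)$.

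Put $\Psi(A)=\tr Q(B)$. The matrix $B^0$ has rank at most $k$, and by \eqref{B0} its eigenvalues are within $O(1/n)$ of $\{0,\lambda\}$. Thus $\tr f(B^0)=\Psi(T)+O(n^{-2})$. For good $A$, Lemma~\ref{compare} now gives
\begin{equation}\label{master}
\log\frac{R(A)}{R(T)}\le\Phi(A)-\Phi(T)+\Psi(A)-\Psi(T)+o\left(\frac{\|A-T\|_1+\sum_u\Delta_u^2}{n^2}\right)+O(n^{-2}).
\end{equation}
The entries of $B$ and $B^2$ are $O(1/n)$, whether or not $A$ is good, so
\begin{equation}\label{lip}
|\Psi(A)-\Psi(A')|=O(\|A-A'\|_1/n^2).
\end{equation}

The graphs $G$ and $T$ have the same values of $\tr B$ and $\tr B^2$. To compare the third powers we use Goodman's count \cite{Goodman}. If $F$ is the complement of $G$, then $G$ has
$$\binom n3-(n-2)e(F)+\frac23\sum_u\binom{d_u(F)}2+\frac b3$$
triangles, which is $(W(G)+b)/3$ more than $T$ has. Hence $\tr B^3$ is larger for $G$ than for $T$ by $2(W(G)+b)/d^3-3W(G)/(nd^2)$. It follows that
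\begin{equation}\label{psi}
\Psi(G)-\Psi(T)=-2\kappa b/d^3+O(W(G)/n^3).
\end{equation}

\medskip\noindent\emph{Reduction to a good weighted graph.}
Start with $G$. While some $u$ has $|d_u-d|>n^{3/4}$, choose a previously unused vertex $v$ with $|d_v-d|\le n^{0.6}$. Average $u$ and $v$ so that $d_u$ moves towards $d$ by $n^{3/4}/2$. The number $j$ of steps is at most $2\Sigma(G)/n^{3/2}=O(\sqrt n\log n)$. There are $n-o(n)$ vertices eligible to be $v$, so the process can be completed. Each used vertex $v$ ends with $n^{3/4}/3\le|d_v-d|\le n^{3/4}$. The resulting weighted graph $A$ has all degrees within $n^{3/4}$ of $d$, and by Lemma~\ref{average}
\begin{equation}\label{smooth}
R(A)\ge R(T),\qquad\|A-G\|_1=O(jn),\qquad\Sigma(A)\ge jn^{3/2}/9.
\end{equation}

We claim that $A$ is $\gamma$-good for some fixed $\gamma$. Otherwise, on a subsequence, there is a nonempty set $S$ with $|S|\le n/2$ and $\partial S=o(n|S|)$. Since $\partial S\ge|S|(d-n^{3/4}-|S|)$, this forces $k=2$ and $|S|=n/2-o(n)$. Moreover, $A$ is within $o(n^2)$ in $\|\cdot\|_1$ of the union of cliques on $S$ and $S^c$.

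Fix a small $\eta>0$. Obtain $A'$ from $A$ by averaging $\lfloor\eta n\rfloor$ disjoint pairs from $S\times S^c$ with parameter $1/2$. Then $A'$ is within $o(n^2)$ of a matrix with $\Omega(\eta n^2)$ entries equal to $1/2$. It is therefore not within $o(n^2)$ of two cliques, and the preceding argument shows that it is $\gamma(\eta)$-good. For two cliques, $(\tr B^2,\tr B^3)\to(1,1)$, whereas for $T$ the limit is $(1,-1)$. By \eqref{deg1}, \eqref{master} and \eqref{lip},
$$\log\frac{R(A')}{R(T)}\le-2\kappa+O(\eta)+o(1)<0,$$
contradicting Lemma~\ref{average}. So $A$ is good.

\medskip\noindent\emph{Reduction to boundedly many edits.}
Write $W=W(A)$. If $j=0$, then $A=G$, \eqref{deg2} applies, and $\sum_u\Delta_u^2\le2W+2s$. If $j\ge1$, then $W=\Omega(jn^{3/2})$ by \eqref{smooth}. In this case \eqref{deg1} gives $\Phi(A)-\Phi(T)\le-\Omega(W/n^2)$, and $\sum_u\Delta_u^2=O(W)$. Also $jn$ and $W(G)/n$ are $o(W)$, and
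$$D\le\sum_u|d_u(G)-d|\le\sqrt{n\Sigma(A)}+jn^{3/4}=o(W).$$
In both cases Lemma~\ref{stable} gives $s=O(W+b/n)$, and \eqref{master}--\eqref{smooth} yield
$$0\le\log\frac{R(A)}{R(T)}\le-\Omega\left(\frac{W+b/n}{n^2}\right)+O(n^{-2}).$$
Hence $W+b/n=O(1)$. Thus $j=0$, $G$ is good and $s=O(1)$.

\medskip\noindent\emph{The last edits.}
Let $B^t$ correspond to $(1-t)T+tG$. The function $f(x)+\rho x+\rho^2x^2/2$ has derivative $-\rho^3x^2/(1-\rho x)$. The traces of the first two powers agree at $t=0$ and $t=1$, so
$$\log\frac{\det(I-\rho B^1)}{\det(I-\rho B^0)}=-\rho^3\int_0^1\tr\bigl(B^t(I-\rho B^t)^{-1}B^t(B^1-B^0)\bigr)\,\mathrm dt.$$
As $s=O(1)$, the Frobenius norm of $B^t-\lambda\Pi$ is $O(1/n)$. So $B^t(I-\rho B^t)^{-1}B^t$ agrees entrywise with $\lambda^2(1-\rho\lambda)^{-1}\Pi$ up to $o(1/n)$. We obtain $G$ from $T$ by adding $s/2$ edges within classes and deleting $s/2$ edges between classes. The last display therefore equals
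$$-(1+o(1))\frac{\rho^3\lambda^2}{1-\rho\lambda}\cdot\frac{ks}{dn}=-\Omega(n^{-2}).$$
By \eqref{deg2}, $\Phi(G)\le\Phi(T)$, and the error in Lemma~\ref{compare} is $o(n^{-2})$. Hence $R(G)<R(T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{unbounded}]
Suppose again that $R(G)\ge R(T)$, so that $G$ is connected. Put
$$q=1-p,\qquad\nu=p/q,\qquad y(t)=\frac{q^t}{1-q^t},\qquad y=y(d_0),\qquad K=\lfloor n/100\rfloor.$$
For large $n$ we have $1\le pn\le3c$, $q^{-1}=e^{o(c)}$ and $e^{-c}\le y\le e^{-c+o(c)}$. We repeatedly use the consequence that
\begin{equation}\label{small}
(pn)^{O(1)}q^{-O(1)}y=o(1).
\end{equation}
Also $y(t+1)/y(t)=1-p/(1-q^{t+1})$, so
\begin{equation}\label{ratio}
y(t')\ge y(t)\bigl(1-2p|t'-t|\bigr)\qquad\text{for integers }t\ge d_0,\ t'\ge1.
\end{equation}

\medskip\noindent\emph{A directed model.}
Replace each edge of $G$ by two opposite arcs, and retain the arcs independently with probability $p$. Call a nonempty set \emph{closed} if no retained arc leaves it. (These are the clusters of Gorodezky and Pak \cite{GP}, without a root.) Let $Z(G)$ be the probability that there is no closed set of size at most $K$.

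A \emph{polymer} $P$ is a strongly connected digraph on between $2$ and $K$ vertices, all of whose arcs lie on edges of $G$. Its weight is $\omega(P)=\nu^{e(P)}\prod_{u\in P}y(d_u)$. Conditional on every vertex having an outgoing arc, this is the probability that the vertex set of $P$ is closed and induces $P$. These events are independent for vertex-disjoint polymers and are otherwise mutually exclusive. Minimal closed sets are strongly connected, so inclusion--exclusion gives
$$Z(G)=\Xi_G(1)\prod_u(1-q^{d_u}),\qquad\Xi_G(t)=\sum_{\mathcal P}\prod_{P\in\mathcal P}\bigl(-\omega(P)t^{|P|}\bigr),$$
where $\mathcal P$ runs over families of vertex-disjoint polymers.

Write $-\log\Xi_G(t)=\sum_{j\ge2}\Lambda_j(G)t^j$. The alternating sign property of the Mayer expansion (see \cite[Section 2]{SS}) states that $\Lambda_j(G)$ is a sum over multisets of polymers of total order $j$, in which each multiset contributes the product of its weights times a nonnegative coefficient. The coefficient depends only on the multiplicities and the intersection pattern.

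For $t\in[0,1]$, the value $\Xi_G(t)$ is the conditional expectation of $\prod(1-t^{|P|})$ over the polymers that occur. So $\Xi_G(t)\ge\Xi_G(1)>0$, and by Pringsheim's theorem the series converges at $t=1$. Setting $\Lambda_1(G)=-\sum_u\log(1-q^{d_u})$, we obtain
$$-\log Z(G)=\sum_{j\ge1}\Lambda_j(G).$$

The same holds for $T$. Choosing one outgoing arc at each vertex shows that the polymers of order $i$ in $T$ have total weight at most
$$\binom ni(i\nu y)^i(1+\nu)^{i^2}\le(en\nu yq^{-K})^i\le e^{-0.95ci}.$$
Thus $|\Xi_T(t)-1|=o(1)$ on the complex disc $|t|\le e^{0.9c}$. Cauchy's estimate gives
\begin{equation}\label{cauchy}
\Lambda_j(T)\le e^{-0.9cj}\qquad(j\ge2).
\end{equation}
In particular, $Z(T)\ge e^{-2ny}$.

\begin{claim}\label{transfer}
We have $\log Z(T)-\log Z(G)\le e^{-\Omega(cn)}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $Z'(G)$ be the probability that the undirected random subgraph has no component of order at most $K$. As in \cite{McD}, pass between the two models one edge $uv$ at a time, and condition on all other arcs. The event that there is no small closed set is the intersection of a condition on $\overrightarrow{uv}$ and a condition on $\overrightarrow{vu}$. Its probability changes only if it holds precisely when both arcs are present, and then it falls from $p$ to $p^2$. In that case there are sets $S\ni u$ and $S'\ni v$ of size at most $K$ that are closed without these arcs. Their union is closed even with the arcs, so it has more than $K$ vertices. Therefore
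\begin{equation}\label{models}
0\le Z'(G)-Z(G)\le n^2\sum_{K<|S|\le2K}q^{\partial S}.
\end{equation}

In $T$, every set with $K<|S|\le n/2$ has $\partial S=\Omega(n^2)$. Hence
$$R(T)\ge Z'(T)-e^{-\Omega(cn)}\ge Z(T)\bigl(1-e^{-\Omega(cn)}\bigr)\ge e^{-3ny}.$$
By Lemma~\ref{product}, $G$ has at most $1+3nyq^{-0.4n}=o(n)$ vertices of degree below $0.4n$. So every set in \eqref{models} has $\partial S=\Omega(n^2)$ in $G$. Thus $Z(G)\ge R(G)-e^{-\Omega(cn)}$, and the claim follows from $R(G)\ge R(T)$.
\end{proof}

\noindent\emph{Terms of order at least four.}
A multiset contributing to $\Lambda_j(T)$ uses at most $j^2$ edges. If all these edges lie in $G$, then it also contributes to $\Lambda_j(G)$. By \eqref{ratio}, its contribution is multiplied by at least $1-2p\sum_um_u|d_u(G)-d_u(T)|$, where $m_u$ counts its polymers containing $u$. Under the automorphism group of $T$, vertex orbits have size $\Omega(n)$ and edge orbits have size $\Omega(n^2)$. Averaging over these orbits and using \eqref{cauchy}, we find
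\begin{equation}\label{four}
\sum_{j\ge4}\bigl(\Lambda_j(G)-\Lambda_j(T)\bigr)\ge-O\left(\frac s{n^2}+\frac{ps}n\right)\sum_{j\ge4}j^2\Lambda_j(T)\ge-\frac{se^{-3.5c}}{n^2}.
\end{equation}

\medskip\noindent\emph{Terms of order at most three.}
The function $-\log(1-q^t)=\sum_{i\ge1}q^{it}/i$ is convex, and its central second differences at $d_0$ and $d_0+1$ are at least $p^2q^{d_0}$. Hence
\begin{equation}\label{one}
\Lambda_1(G)-\Lambda_1(T)\ge p^2q^{d_0}D=(1-o(1))p^2yD.
\end{equation}
The terms $\Lambda_2$ and $\Lambda_3$ are the total weights of the polymers of orders two and three. Round each degree of $G$ to the nearest of $d_0,d_0+1$, and then correct the sum. This gives a permutation $(d_u^*)$ of the degree sequence of $T$ with $\sum_u|d_u-d_u^*|\le2D$. Put $y_u=y(d_u^*)$, and let $\Lambda_2^*,\Lambda_3^*$ be the terms for $G$ with $y(d_u)$ replaced by $y_u$.

The strongly connected digraphs on three vertices have generating function
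$$\sigma=2\nu^3+9\nu^4+6\nu^5+\nu^6\le18p^3q^{-6}.$$
By \eqref{ratio} and \eqref{small},
\begin{equation}\label{round}
\Lambda_2^*+\Lambda_3^*-\Lambda_2(G)-\Lambda_3(G)\le O\bigl(pD(\nu^2ny^2+\sigma n^2y^3)\bigr)=o(p^2yD).
\end{equation}

Let $F$ be the complement of $G$. Put $U_i=\{u:d_u^*=d_0+i\}$ for $i=0,1$, and let $x$ be the number of edges of $F$ between $U_0$ and $U_1$. Write $y'=y(d_0+1)$ and $\delta=y-y'\in[py,2py]$. The number of edges of $F$ inside $U_i$ differs from the corresponding number for $T$ by $-x/2+O(D)$. Since $\Lambda_2^*=\nu^2\sum_{uv\in E(G)}y_uy_v$, this gives
\begin{equation}\label{two}
\Lambda_2^*-\Lambda_2(T)=\tfrac12\nu^2\delta^2x+O(\nu^2y^2D).
\end{equation}

A triple spanning $i$ edges of $F$ contributes to $\Lambda_3^*$ the product of its three weights $y_u$, multiplied by $\sigma,\nu^4,0,0$ for $i=0,1,2,3$ respectively. This multiplier equals
$$\sigma+(\nu^4-\sigma)i+\left(\frac{2\sigma}3-\nu^4\right)\binom i2+\left(\frac\sigma3-\nu^4\right)\one_{i=2}.$$
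On summing over triples, the first term is the same for $G$ and $T$. The last term is zero for $T$ and at least $\frac23(\nu y')^3b\ge\frac23p^3q^{3d_0}b$ for $G$. The other two terms are $O(\sigma)$ times
$$E_1=\sum_{uv\in E(F)}y_uy_v(Y-y_u-y_v)\qquad\text{and}\qquad E_2=\sum_uy_u\sum_{\{v,v'\}\subseteq N_F(u)}y_vy_{v'},$$
where $Y=\sum_uy_u$. We check that each differs from its value for $T$ by $O(ny^3(D+p^2x))$.

For $E_1$, the summand of an edge between $U_0$ and $U_1$ differs by $O(ny\delta^2)$ from the mean of the summands of edges inside $U_0$ and inside $U_1$. So the edge counts used for \eqref{two} give the bound.

For $E_2$, put $a=n-1-d_0$, and let $x_u$ count the $F$-neighbours of $u$ in the set $U_i$ that does not contain $u$. Up to $O(ny^3|d_u-d_u^*|+ny\delta^2x_u)$, the term of $u$ differs from its value for $T$ by $-x_u(a-1)y^2\delta$ if $u\in U_0$, and by $x_u(a-2)y'^2\delta$ if $u\in U_1$. The numbers $x_u$ sum to $x$ on each $U_i$. These differences therefore sum to $O(x\delta(ny\delta+y^2))=O(np^2y^3x)$, as required. We conclude that
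\begin{equation}\label{three}
\Lambda_3^*-\Lambda_3(T)\ge\tfrac23p^3q^{3d_0}b-O\bigl(\sigma ny^3(D+p^2x)\bigr).
\end{equation}

By \eqref{small}, the errors in \eqref{two} and \eqref{three} are $o(p^2yD+\nu^2\delta^2x)$. Add \eqref{four}--\eqref{three}, and use $p\ge1/n$ and $q^{d_0}\ge e^{-c}$. With Lemma~\ref{stable}, this gives
$$\log Z(T)-\log Z(G)\ge\frac{e^{-3c}(D+b/n)}{2n^2}-\frac{se^{-3.5c}}{n^2}=\Omega\left(\frac{se^{-3c}}{n^2}\right).$$
As $s\ge1$, this contradicts Claim~\ref{transfer}.
\end{proof}

\section{Counting Cuts in Weighted Graphs}\label{sectech}

We now prove the lemmas of Section~\ref{secweighted}. The \emph{random map with root $r$} sends each $u\ne r$ independently to a vertex $v$ chosen with probability $M_{uv}=A_{uv}/d_u$.

\begin{proof}[Proof of Lemma~\ref{product}]
Give each ordered pair $(u,v)$ an independent exponential clock of rate $A_{uv}$, and include the arc if its clock rings before time $w$. An exploration from $r$ examines each pair in at most one direction. So $R(A)$ is the probability that every vertex has a directed path to $r$. This requires an outgoing arc at every $u\ne r$, which gives the upper bound.

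Conditional on these arcs existing, the first clocks to ring form the random map with root $r$. It suffices that this map has no cycle. Let $1=\theta_1\ge\dots\ge\theta_n$ be the eigenvalues of $M$. By the matrix-tree theorem,
\begin{equation}\label{acyclic}
\bP(\text{the map has no cycle})=\frac{d_r}{nd}\prod_{i\ge2}(1-\theta_i)=\Omega(1/n).
\end{equation}
For the last step, $\sum_{i\ge2}\theta_i=-1$ and $\sum_i\theta_i^2=\tr M^2=O(1)$, while the spectral gap gives $\log(1-\theta_i)\ge-\theta_i-O(\theta_i^2)$ for $i\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{average}]
Expose the random graph on $V\setminus\{u,v\}$, with components $C_i$. Put $\alpha_i=wd(u,C_i)$ and $\beta_i=wd(v,C_i)$. The conditional probability of being connected is
$$\prod_i(1-e^{-\alpha_i-\beta_i})-e^{-wA_{uv}}\prod_i\bigl(e^{-\alpha_i}+e^{-\beta_i}-2e^{-\alpha_i-\beta_i}\bigr).$$
Averaging preserves $A_{uv}$ and each $\alpha_i+\beta_i$. By convexity it does not increase any of the nonnegative factors in the second product.
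\end{proof}

From now on $A$ is good. Give a graph on $V$ the weight $\prod(e^{wA_{uv}}-1)$, the product being over its edges. Let $H$ be a connected graph chosen with probability proportional to its weight; this is the random subgraph conditioned to be connected. For $\emptyset\ne S\subsetneq V$, let $\mu(S)$ be the total weight of the graphs whose components are exactly $S$ and $S^c$, divided by the total weight of the connected graphs. Write $\mu(X\mid Y)$ for the sum of $\mu(S)$ over all $S$ that contain $X$ and miss $Y$. Conditioning on the other edges gives
\begin{equation}\label{russo}
\frac{\partial\log R}{\partial A_{uv}}=w\,\mu(u\mid v).
\end{equation}
We also have the basic identity
\begin{equation}\label{basic}
\bP(S\text{ is a component of }H-x)=\mu(S)\bigl(e^{wd(x,S)}-1\bigr)\qquad(x\notin S).
\end{equation}
Similarly, $H$ has exactly one edge between $S$ and $S^c$ with probability at least $\mu(S)w\,\partial S$.

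Since $\phi'(d_u)=w/z_u$ and $w/z=\rho/d$, Lemma~\ref{gradient} is equivalent to the statement that
\begin{equation}\label{goal}
\mu(u\mid v)=\frac1{z_u}+\frac1{z_v}+\frac{e^c(N_{uu}+N_{vv})-2N_{uv}}z+\zeta'+o\left(\frac1{cn}\right),
\end{equation}
with $\zeta'$ independent of $u$ and $v$. We will use \eqref{basic} to obtain approximate linear equations for $\mu$, and solve them with the next lemma. Let $L=\operatorname{diag}(d_u)-A$ be the Laplacian.

\begin{lem}\label{solve}
Let $\psi=z-c$, or let $\psi=0$ and $c=o(1)$. If $(wL+\psi I)f=h$, then there is a number $\beta$ such that, for every $x$,
$$f(x)=\beta+\frac{h(x)}{c_x+\psi}+\frac{(Nh)(x)}z+o\left(\frac{\|h\|_1}{cn}\right).$$
\end{lem}

\begin{proof}
Let $E=\operatorname{diag}(c_x+\psi)$, whose diagonal entries are $(1+o(1))z$. Then $wL+\psi I=E-wA$ and $wA=z\rho(B+J/n)$. Write $f=E^{-1}h+\beta\one+f'$ with $f'\perp\one$. We have
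$$(E-z\rho B)f'=(wL+\psi I)f'=wAE^{-1}h-\psi\beta\one.$$
The middle expression has mean zero. The entries of $B\one$ are $o(1)$, so subtracting the mean from the right side gives $\rho Bh+o(\|h\|_1/n)$ in each coordinate. By \eqref{N}, $(I-\rho B)^{-1}=I+N$ is bounded as an operator on $\ell^\infty$. Hence $(E/z-\rho B)^{-1}=I+N+o(1)$ in that operator norm, and the result follows.
\end{proof}

We treat two ranges of $c$. Call a quantity \emph{negligible} if it is $n^{-\omega(1)}$. In the first range, cuts with two large sides are negligible.

\begin{lem}\label{smallcuts}
Suppose that $c\ge n^{-0.4}$, and put $K=\lceil n^{0.85}\rceil$. Except with negligible probability, $H-u$ has a component of order at least $n-K$ for every $u$. Moreover, $\sum_{K<|S|<n-K}\mu(S)$ is negligible.
\end{lem}

\begin{proof}
Call a partition $V\setminus\{u\}=U_1\cup U_2$ with $|U_1|,|U_2|\ge K$ a \emph{split} if $H$ has no edge between its parts. It suffices to show that the expected number of splits is negligible. Indeed, if $H-u$ has no component of order at least $n-K$, then its components can be grouped into a split. Also, $H$ has fewer than $n$ bridges, a bridge with both sides larger than $K$ gives a split, and $w\,\partial S\ge1$ for the sets in question.

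Fix $u,U_1,U_2$. For $x\ne u$, let $o_x$ be the weight from $x$ to the opposite part, and put $i_x=d_x-o_x$. Apply the upper bound of Lemma~\ref{product} to $U_1\cup\{u\}$ and $U_2\cup\{u\}$, and the lower bound to $A$, always with root $u$. The probability of this split is at most
$$O(n)\prod_{x\ne u}\frac{e^{-wo_x/2}(1-e^{-wi_x})}{1-e^{-wd_x}}=O(n)\prod_{x\ne u}\frac{\sinh(wi_x/2)}{\sinh(wd_x/2)}.$$
For bounded $t>0$, the derivative of $\log(\sinh t/t)$ is $\Omega(t)$. So each factor is at most $(i_x/d_x)e^{-\Omega(c^2o_x/n)}$. Since $\sum_xo_x=\Omega(Kn)$ and $c^2K\ge n^{0.05}$, it remains to show that the sum of $\prod_{x\ne u}(i_x/d_x)$ over all partitions is $n^{O(1)}$.

This sum is the expected number of partitions such that no arc of the random map with root $u$ joins the two parts. It equals $\bE\,2^X$, where $X$ is the number of cycles of the map plus the number of arcs into $u$. The entries of every positive power of $M$ are $O(1/n)$. Expanding $2^X$ as a sum over subcollections, we get
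$$\bE\,2^X\le\exp\Bigl(\sum_{i\le n}\frac{\tr M^i}i+\sum_xM_{xu}\Bigr)=n^{O(1)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gradient} for $c\ge n^{-0.4}$]
In this proof all sums are over sets with $|S|\le K$, and we omit negligible errors. Put $g(u,v)=\sum_{S\ni u,v}\mu(S)$. By Lemma~\ref{smallcuts},
\begin{equation}\label{polar}
\mu(u\mid v)=g(u,u)-g(v,u)+g(v,v)-g(u,v).
\end{equation}
Let $\varepsilon=K/n$ and $\psi=z-c=\Theta(c^2)$. For $u\ne v$, use \eqref{basic} to compute in two ways the probability that $v$ lies outside the large component of $H-u$. With $t=wd(u,S)=O(c\varepsilon)$, this gives
$$\sum_{S\ni u,v}\mu(S)(e^{c_u-t}-1)=\sum_{S\ni v,\ u\notin S}\mu(S)(e^t-1).$$
Add $\sum_{S\ni u,v}\mu(S)(e^t-1)$ to both sides. Since $e^{c_u-t}+e^t-2=(1+O(c\varepsilon))z_u$, we obtain
\begin{equation}\label{off}
z_ug(u,v)=(1+O(c\varepsilon))\,w(Ag)(u,v)\qquad(u\ne v).
\end{equation}
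Summing \eqref{basic} over the possible large components of $H-v$ gives $\sum_{S\ni v}\mu(S)(e^{c_v-wd(v,S)}-1)=1$. So $g(v,v)=O(1/c)$ and, with $\xi_v=w(Ag)(v,v)$,
\begin{equation}\label{diag}
z_vg(v,v)=1+(1+O(c\varepsilon))e^{c_v}\xi_v.
\end{equation}

Sum \eqref{off} over $u\ne v$. As $z_u-(1+O(c\varepsilon))c_u=\Omega(c^2)$, we find that $\sum_ug(u,v)=O(c^{-2})$. Consequently $w(Ag)(u,v)=O(1/(cn))$ for every $u$, and $g(u,v)=O(1/(c^2n))$ for $u\ne v$. We have $z_u=c_u+\psi+o(c^2)$. Thus \eqref{off} and \eqref{diag} show that $h=(wL+\psi I)g(\cdot,v)$ satisfies
$$h(u)=\one_{u=v}\left(\frac{c_v+\psi}{z_v}+z\xi_v\right)+o(1/n).$$
By Lemma~\ref{solve},
\begin{equation}\label{green}
g(u,v)=\beta_v+\one_{u=v}\left(\frac1{z_v}+\xi_v\right)+\frac{N_{uv}}z+o\left(\frac1{cn}\right).
\end{equation}

It remains to find $\xi_v$. We have $\psi\sum_ug(u,v)=\sum_uh(u)=1+o(1)$, and the entries of $N\one=\rho(I+N)B\one$ are $o(1)$. Summing \eqref{green} over $u$ therefore gives
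$$\beta_v=\beta+o\left(\frac1{c^2n}\right),\qquad\text{where }\beta=\frac1n\left(\frac1\psi-\frac1z\right).$$
Now compare \eqref{diag} with the case $u=v$ of \eqref{green}. This yields $\xi_v=z\beta+N_{vv}+o(1/(cn))$. When \eqref{green} is substituted into \eqref{polar}, the terms $\beta_u$ and $\beta_v$ cancel. Since $1+1/z=e^c/z$, we obtain \eqref{goal} with $\zeta'=2z\beta$.
\end{proof}

For smaller $c$, cuts with two large sides cannot be discarded. We show instead that their contribution hardly depends on the vertices involved. Say that $x$ \emph{separates} some other vertices if they lie in pairwise different components of $H-x$.

\begin{lem}\label{separate}
Suppose that $c\le n^{-0.4}$. A given vertex separates two given vertices with probability $O(n^{-0.4})$, and three given vertices with probability $O(n^{-0.8})$.
\end{lem}

\begin{proof}
We first show that $\diam H=O(n^{0.6})$ except with negligible probability. By the spectral gap, there is a constant $i$ such that all entries of $M((I+M)/2)^iM$ are at least $1/(2n)$. So, from any start, the random walk visits any given set $U$ within $i+2$ steps with probability at least $|U|/(2n)$. For $j\ge\sqrt n$, apply this repeatedly to the set of the first $\lfloor j/2\rfloor$ vertices visited. The walk is self-avoiding for $j$ steps with probability $e^{-\Omega(j^2/n)}$.

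Choose a spanning tree with probability proportional to $\prod A_{uv}$. This is the random map with a fixed root, conditioned to have no cycle. By \eqref{acyclic}, its height is at least $j$ with probability $O(n^2)e^{-\Omega(j^2/n)}$. Using the edge weights $e^{wA_{uv}}-1$ instead changes probabilities by a factor $e^{O(wn)}=O(1)$.

Every edge of $H$ joins an ancestor to a descendant in its depth-first search tree. So the graphs with a given search tree of height $j$ have total weight at most $e^{wnj}$ times the weight of that tree. The search tree of $H$ therefore has height $j$ with probability at most $O(n^2)\exp(wnj-\Omega(j^2/n))$. Since $wn=O(n^{-0.4})$, the bound on the diameter follows.

If $x$ separates $u$ and $v$, then one of them, say $u$, lies in a component $S$ of $H-x$ with $|S|\le n/2$. For such a set,
$$e^{wd(x,S)}-1\le2w|S|=O(w\,\partial S/n).$$
By \eqref{basic}, the probability in question is at most $O(1/n)$ times the expected number of bridges of $H$ whose side containing $u$ has order at most $n/2$. These sides are nested, so there are at most $\diam H$ such bridges. This gives the first bound.

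For three vertices $u,v,v'$, again suppose that the component $S$ of $u$ has order at most $n/2$. Repeat the argument, counting in $\mu(S)$ only those graphs in which $x$ separates $v$ from $v'$ within $S^c$. Adding one edge between $S$ and $S^c$ preserves this property. The resulting bound is
$$O(1/n)\,\bE\bigl[\diam H\cdot\one_{x\text{ separates }v,v'}\bigr]=O(n^{-0.8}).\qedhere$$
\end{proof}

\begin{lem}\label{mixing}
Suppose that $c\le n^{-0.4}$. Then $\mu(u\mid v)=O(1/c)$. Moreover, there are numbers $\mu_2,\mu_3=O(1/c)$ such that
$$\mu(X\mid Y)=\mu_{|Y|}+O(n^{-0.8}/c)$$
whenever $X$ and $Y$ are disjoint, $|X|=2$ and $|Y|\in\{2,3\}$.
\end{lem}

\begin{proof}
Let $X,Y$ be any disjoint nonempty sets of bounded size, and put $f(x)=\mu(X\cup\{x\}\mid Y)$. Then
\begin{equation}\label{laplace}
wLf(x)=\sum_{S\ni x}\mu(S)wd(x,S^c)-\sum_{S\not\ni x}\mu(S)wd(x,S),
\end{equation}
where both sums are over sets that contain $X$ and miss $Y$.

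Suppose that $x\notin X\cup Y$, and replace each factor $t=wd(x,\cdot)$ by $e^t-1=(1+O(c))t$. By \eqref{basic}, the first sum becomes the probability that a component of $H-x$ contains $Y$ and misses $X$. The second becomes the same probability with $X$ and $Y$ exchanged. Both are $O(n^{-0.4})$ by Lemma~\ref{separate}, and the two events coincide unless $x$ separates three vertices of $X\cup Y$. Hence $wLf(x)=O(n^{-0.8})$.

If $x\in X\cup Y$, then one sum is empty and the other is at most $1$ by \eqref{basic}. Lemma~\ref{solve} and \eqref{N} now show that $f$ varies by $O(1/c)$ on $V$, and by $O(n^{-0.8}/c)$ on $V\setminus(X\cup Y)$. Taking $X=\{u\}$ and $Y=\{v\}$ gives $\mu(u\mid v)=f(u)-f(v)=O(1/c)$. The second assertion follows by changing one vertex at a time and using $\mu(X\mid Y)=\mu(Y\mid X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gradient} for $c\le n^{-0.4}$]
Take $X=\{u\}$ and $Y=\{v\}$ in \eqref{laplace}, so that $\mu(u\mid v)=f(u)-f(v)$. For $x\ne u,v$, the two probabilities in the last proof are now exactly equal. Using $t=(e^t-1)-t^2/2+O(c^2t)$, we get
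$$wLf(x)=-\frac{w^2}2\sum_{y,y'}A_{xy}A_{xy'}\bigl(\mu(u,x\mid v,y,y')-\mu(v,x\mid u,y,y')\bigr)+O(c^2n^{-0.4}).$$
By Lemma~\ref{mixing}, the terms with five distinct vertices contribute $O(cn^{-0.8})$, and the remaining $O(n)$ terms contribute $O(c/n)$. Thus
$$wLf(x)=o(1/n)\qquad(x\ne u,v).$$

Next take $x=u$. Put $t=wd(u,S^c)$, and let all sums be over sets that contain $u$ and miss $v$. By \eqref{basic}, $\sum\mu(S)(e^t-1)=1$. Also $t/(e^t-1)=c_u/z_u+(\frac12+O(c))(c_u-t)$. Hence
$$wLf(u)=\sum\mu(S)t=\frac{c_u}{z_u}+\left(\frac12+O(c)\right)\sum\mu(S)t(c_u-t).$$
The last sum is at most $w\sum_{y\ne v}A_{uy}\bP(u\text{ separates }y,v)=O(n^{-0.8})$. By Lemma~\ref{mixing}, it also equals
$$w^2\sum_{y,y'}A_{uy}A_{uy'}\mu(u,y\mid v,y')=c_u^2\mu_2+o(1/n).$$
Put $\alpha=c^2\mu_2/2$, so that $\alpha=O(n^{-0.8})$. Since $c_u=(1+O(n^{-1/4}))c$, we obtain
$$wLf(u)=\frac{c_u}{z_u}+\alpha+o(1/n),\qquad wLf(v)=-\frac{c_v}{z_v}-\alpha+o(1/n),$$
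the second equation following by symmetry. Lemma~\ref{solve} gives
$$\mu(u\mid v)=\frac1{z_u}+\frac1{z_v}+\frac{2\alpha}c+\frac{N_{uu}+N_{vv}-2N_{uv}}z+o\left(\frac1{cn}\right).$$
As $e^c=1+o(1)$, this is \eqref{goal}.
\end{proof}

\section{Conclusion and Open Questions}\label{secend}

Theorem~\ref{main} answers Question~\ref{question} when $n$ is large in terms of $k$. We have not computed $n_0$, and the argument says nothing about small $n$. In particular, it leaves finitely many balanced complete bipartite graphs undecided.

\begin{qu}
Is $K_{r,r}$ uniformly most reliable for every $r$?
\end{qu}

The reliability of $G$ is a positive linear combination of the numbers of its connected spanning subgraphs of each size. One can therefore ask for a stronger comparison, which does not follow from ours.

\begin{qu}
For fixed $k$ and large $n$, does $T_k(n)$ maximise the number of connected spanning subgraphs of every size, among graphs with $n$ vertices and $t_k(n)$ edges?
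\end{qu}

Finally, we used the bound $A_{uv}\le1$ throughout. It would be interesting to know whether Theorem~\ref{main} remains true when $G$ may have multiple edges.

\end{document}
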